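# A short proof of the prime number theorem and the local limit theorem for the Zeckendorf sum of digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drmota, Müllner and Spiegelhofer proved that the Zeckendorf sum of digits of primes is equidistributed in residue classes and obeys a local limit theorem. In particular, for every large $k$ some prime is a sum of exactly $k$ distinct non-consecutive Fibonacci numbers. We give a short proof of their main theorem from textbook tools, with slightly better error terms.

## 1. Introduction

Let $F_0=0$, $F_1=1$ and $F_{j+1}=F_j+F_{j-1}$. Every integer $n\ge0$ has a unique expansion $n=\sum_{j\ge2}\delta_j(n)F_j$ with digits $\delta_j(n)\in\{0,1\}$ and no two adjacent ones. The expansions supported on indices $j<k$ represent exactly the integers $0\le n<F_k$. Put

$$z(n)=\sum_j\delta_j(n),\qquad \gamma=\frac{1+\sqrt5}2,\qquad \mu=\frac1{\gamma^2+1},\qquad \sigma^2=\frac{\gamma^3}{(\gamma^2+1)^3}=5^{-3/2}.$$

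We write $e(y)=\exp(2\pi iy)$, and $\|y\|$ is the distance from $y$ to $\mathbb Z$. The letter $p$ denotes a prime, and $L=\log x/\log\gamma$.

**Theorem.** *There is an absolute constant $c>0$ such that, uniformly for $x\ge2$ and $\theta\in\mathbb R$,*

$$\sum_{p\le x}e(\theta z(p))\ll x^{1-c\|\theta\|^2},\tag{A}$$

$$\frac1{\pi(x)}\sum_{p\le x}e\big(\theta(z(p)-\mu L)\big)=\exp(-2\pi^2\sigma^2\theta^2L)+O\big(|\theta|(\theta^2L+\log L)\log L\big).\tag{B}$$

**Corollary.**

1. *For all integers $m\ge1$ and $a$,*
$$\#\{p\le x:z(p)\equiv a\bmod m\}=\frac{\pi(x)}m+O(x^{1-c/m^2}).$$
2. *Uniformly for integers $k\ge0$,*
$$\#\{p\le x:z(p)=k\}=\frac{\pi(x)}{\sqrt{2\pi\sigma^2L}}\left(\exp\Big(-\frac{(k-\mu L)^2}{2\sigma^2L}\Big)+O\Big(\frac{(\log L)^3}{\sqrt L}\Big)\right).$$
3. *Every sufficiently large integer equals $z(p)$ for some prime $p$.*

### Previous results

The analogues in an integer base are due to Mauduit and Rivat [MR] and to Drmota, Mauduit and Rivat [DMR]. Drmota and Steiner [DS] proved the central limit theorem for $z(p)$. Recent work of Chang and Verwee [CV] covers more general numeration systems, but concerns fixed blocks of final digits of primes.

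The best previous result is the main theorem of Drmota, Müllner and Spiegelhofer [DMS, Theorem 1.3], and theirs is the only proof I know of. It gives (A) with an extra factor $(\log x)^4$. For $0<2\eta<\nu<1/6$ and $|\theta|\le(\log x)^{\eta-1/2}$, it gives (B) with the error

$$O\big((\theta^2+|\theta|^3L)\exp(-2\pi^2\sigma^2\theta^2L)+|\theta|L^\nu\big).$$

In that range our error is $O(|\theta|L^{2\eta}\log L)$, so our Theorem contains theirs. The Corollary contains their Theorems 1.4, 1.2 and 1.1. In part 2, their error term is $L^{-1/2+\varepsilon}$.

### What is new

The main contribution is the proof. It rests on two observations.

**A large sieve gives type II estimates almost up to the square root.** After one differencing, a bilinear sum over $mn$ involves the frequencies $hm\gamma$. These depend only on the product $hm$, and they are well spaced because $\gamma$ is badly approximable. Type I estimates are then needed only just beyond $x^{1/2}$, and the same computation supplies them.

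In [DMS] the type II estimate stops at $x^{1/3}$. The gap is filled by a theorem on the level of distribution, whose proof uses Gowers norms of high order, an iterated generalized van der Corput inequality, and digit detection in two and three dimensions. We use none of these, and we do not reprove that auxiliary theorem.

**The moments needed for (B) can be compared on a single circle.** All frequencies are then integer multiples of $\gamma$, and the main term is the zeroth Fourier coefficient. This replaces the analysis of joint digit distributions and of resonant frequency vectors in [DMS, Chapter 8].

Several ingredients are borrowed. Differencing to remove the high digits comes from [MR]. The coding of digits by arcs is classical, and it is also used in [DMS]. Comparison of moments follows Bassily and Kátai [BK] and [DMR], and the Markov chain appears in [DS].

### Notation and standard tools

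Let $\mathbb T=\mathbb R/\mathbb Z$. Unmarked integrals are over $\mathbb T$, and $\widehat g(h)=\int g(y)e(-hy)\,dy$. The symbol $\mathbb E_{n\le N}$ denotes the average over $1\le n\le N$. All implied constants are absolute.

Besides elementary Fourier analysis, we use the following facts (see [D], [IK], [Z]).

* Chebyshev's bound $\pi(x)\gg x/\log x$.
* The divisor bound $\sum_{n\le X}\tau(n)^A\ll X(\log 2X)^{O(1)}$ for fixed $A$.
* Van der Corput's inequality: for integers $1\le R\le N$,
$$|\mathbb E_{n\le N}v_n|^2\ll\frac1R\mathbb E_{n\le N}|v_n|^2+\mathbb E_{r\le R}\Big|\frac1N\sum_{n\le N-r}v_{n+r}\overline{v_n}\Big|.$$
* Bernstein's inequality $\|P'\|_1\le2\pi N\|P\|_1$ for trigonometric polynomials of degree at most $N$.
* Vinogradov's estimate: if $(a,q)=1$ and $|\beta-a/q|\le q^{-2}$, then
$$\sum_{p\le x}e(p\beta)\ll(\log x)^4\big(xq^{-1/2}+x^{4/5}+(xq)^{1/2}\big).$$

## 2. Digits on the circle

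Put $\psi=1-\gamma=-1/\gamma$. Since $\psi^j=F_j\psi+F_{j-1}$, we have $F_j\psi\equiv\psi^j\pmod1$. Since $\psi$ is a quadratic irrational,

$$\|n\psi\|\gg1/|n|\qquad(n\ne0).\tag{1}$$

Thus $X$ consecutive integers $n$ give points $n\psi\in\mathbb T$ that are $\gg1/X$ apart. An arc $I$ contains $O(1+X|I|)$ of them.

**High digits.** The integers with prescribed digits at all indices $\ge k$ form an interval of length $F_k$ or $F_{k-1}$. Let $E(k,T)$ be the set of $n$ for which $n,n+1,\dots,n+T$ do not all have the same digits at indices $\ge k$. Then

$$\#\{n\le X:n\in E(k,T)\}\ll XT/F_k\qquad(X\ge F_k).\tag{2}$$

**Low digits.** For $k\ge2$, let $I_k$ be the interval with endpoints $-\psi^{k-1}$ and $-\psi^k$, closed on the left and open on the right. It contains $0$ and has length $\gamma^{2-k}$. Comparing endpoints and using $\psi^2=\psi+1$ gives

$$I_k=I_{k+1}\sqcup(\psi^k+I_{k+2}).$$

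Define the *cells of level $k$* to be the following arcs of $\mathbb T$:

$$A_k(u)=\begin{cases}u\psi+I_k,&0\le u<F_{k-1},\\ u\psi+I_{k+1},&F_{k-1}\le u<F_k.\end{cases}$$

Then $A_2(0)=\mathbb T$, and

$$A_k(u)=\begin{cases}A_{k+1}(u)\sqcup A_{k+1}(u+F_k),&u<F_{k-1},\\ A_{k+1}(u),&u\ge F_{k-1}.\end{cases}\tag{3}$$

So the $F_k$ cells of level $k$ partition $\mathbb T$. Moreover, we may consistently define step functions $d_j$ on $\mathbb T$ by setting $d_j(y)=\delta_j(u)$ for $y\in A_k(u)$ and $j<k$. As $n\psi\in A_k(n)$ for all large $k$, we have

$$d_j(n\psi)=\delta_j(n).$$

In particular, since $A_k(0)=I_k$,

$$\|n\psi\|<\gamma^{-k}\ \Longrightarrow\ \delta_j(n)=0\text{ for all }j<k\ \Longrightarrow\ \|n\psi\|\le\gamma^{1-k}.\tag{4}$$

**Smoothing.** For an integer $H\ge2$, let $K_H(s)=\sum_{|h|<H}(1-|h|/H)e(hs)$ be the Fejér kernel. It is a probability density with $\int\|s\|K_H(s)\,ds\ll(\log H)/H$. Put

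$$\omega(y)=\omega_{k,H}(y)=\int K_H(s)\,\mathbf 1[\,y\text{ and }y-s\text{ lie in different cells of level }k\,]\,ds.$$

For fixed $s$, the indicator vanishes unless $y$ is within $\|s\|$ of one of the $F_k$ endpoints of the cells. Hence, using (1) for the second term,

$$\int\omega+\mathbb E_{n\le X}\,\omega(n\psi)\ll\frac{F_k\log H}H\qquad(X\ge H).\tag{5}$$

## 3. Two lemmas

Fix $\theta$, and put

$$f(n)=e(\theta z(n)),\qquad\kappa=2^{-25}\|\theta\|^2.$$

Given a level $k$, define for integers $t\ge0$

$$g(y)=e\Big(\theta\sum_{2\le j<k}d_j(y)\Big),\qquad G_t(y)=g(y+t\psi)\overline{g(y)},\qquad\Phi(t)=\sup_{h\in\mathbb Z}|\widehat{G_t}(h)|\le1.$$

The first lemma plays the role of the Gowers norm estimates in [DMS]. Like them, it obtains cancellation from a local change of digits. For related work on $z(n+t)-z(n)$, see Hosten [H].

**Lemma 1.** *If $1\le T<F_k$, then $\sum_{t\le T}\Phi(t)\ll T^{1-\kappa}$.*

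*Proof.* Let $k_0\le k$ be least with $T<F_{k_0}$. Let $\mathcal J$ be the set of positive multiples $j$ of $11$ with $j+7<k_0$. The *windows* $W_j=\{j-3,\dots,j+7\}$, for $j\in\mathcal J$, are disjoint.

We use the following observation twice. Choose an integer uniformly from $[0,F_{k_1})$, where $k_1\ge k_0$. In each of $w$ windows, call a nonempty set of admissible patterns *special*, all of them beginning and ending with $0$. Given all digits outside one of these windows, its at most $2^{11}$ possible fillings are equally likely, and they include the special patterns. Conditioning in this way one window at a time gives

$$\mathbb E\,(1-\varepsilon)^{\#\{\text{windows with a special pattern}\}}\le(1-2^{-11}\varepsilon)^w\qquad(0\le\varepsilon<1).\tag{6}$$

Fix $t<F_{k_0}$. Let $\mathcal J(t)$ consist of those $j\in\mathcal J$ for which the only nonzero digit of $t$ in $W_j$ is at index $j$. By the equidistribution of $n\psi$,

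$$\widehat{G_t}(h)=\lim_{k_1\to\infty}\frac1{F_{k_1}}\sum_{0\le n<F_{k_1}}G_t(n\psi)e(-hn\psi).\tag{7}$$

Given $n$, let $S$ be the set of $j\in\mathcal J(t)$ for which the part of the expansion of $n$ in $W_j$ belongs to

$$U_j=\{0,\ F_{j+1},\ F_{j+2},\ F_{j+3}\}.$$

Let $n_0$ be obtained from $n$ by erasing these parts. The integers with given $S$ and $n_0$ form the class $\{n_0+\sum_{j\in S}u_j:u_j\in U_j\}$.

We claim that, for each $j\in S$, the digits of $n_0+t$ at indices $j-1,\dots,j+4$ are $0,1,0,0,0,0$. Write $n_0+t=a+F_j+b$, where $a$ is the sum of the parts of $n_0$ and $t$ below $W_j$, and $b$ is the sum of their parts above $W_j$. Then $a<2F_{j-3}\le F_{j-1}$. By (4) we have $\|b\psi\|\le2\gamma^{-j-7}<\gamma^{-j-5}$, so by (4) again $b$ has no nonzero digit below index $j+5$. This proves the claim.

Adding $u_j$ to $n_0+t$ therefore just replaces the summand $F_j$ by, respectively,

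$$F_j,\qquad F_{j+2},\qquad F_j+F_{j+2},\qquad F_j+F_{j+3}.$$

So, throughout the class, $G_t(n\psi)$ equals $G_t(n_0\psi)$ times one factor $e(-\theta)$ for each $j$ with $u_j=F_{j+1}$.

Put $v_j=e(-hF_{j+1}\psi)$ and $v_j'=e(-hF_{j+2}\psi)$. The average over the class of the summand in (7) has modulus

$$\prod_{j\in S}\tfrac14\big|1+e(-\theta)v_j+v_j'(1+v_j)\big|.$$

For $|v|=1$, the Cauchy–Schwarz inequality gives

$$\big(|1+e(-\theta)v|+|1+v|\big)^2\le8+4|1+e(-\theta)|=16\cos^2(\pi\|\theta\|/2).$$

Each factor is thus at most $\cos(\pi\|\theta\|/2)\le1-\|\theta\|^2$. Applying (6) to $n$ yields

$$\Phi(t)\le(1-2^{-11}\|\theta\|^2)^{|\mathcal J(t)|}.$$

Applying (6) to $t$ then yields

$$\sum_{0\le t<F_{k_0}}\Phi(t)\le F_{k_0}(1-2^{-22}\|\theta\|^2)^{|\mathcal J|}.$$

The lemma follows because $F_{k_0}\le2T$, $|\mathcal J|=\log T/(11\log\gamma)+O(1)$ and $11\log\gamma<8$. ∎

The second lemma is a large sieve inequality with divisor weights. Its proof combines Gallagher's method [G] with a divisor inequality of van der Corput and Landreau [La].

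**Lemma 2.** *Let $N\ge1$ and $V\ge2$ be integers. For every trigonometric polynomial $P$ of degree at most $N$,*

$$\sum_{0<|\ell|\le V}\tau(|\ell|)\,|P(\ell\psi)|\ll(\log 2V)^{O(1)}\big(V+NV^{1/10}\big)\|P\|_1.$$

*Proof.* By symmetry it suffices to treat $\ell>0$. Starting from the prime factorization of $\ell$, merge two factors whenever their product is at most $V^{1/20}$. At the end, every factor is prime or at most $V^{1/20}$. At most one factor is $\le V^{1/40}$, so there are at most $40$ factors. Since $\tau(ab)\le\tau(a)\tau(b)$,

$$\tau(\ell)\ll\sum_{d\mid\ell,\ d\le V^{1/20}}\tau(d)^{40}.$$

Let $I$ be an arc of length $1/N$. If $d\ell'\psi\in I$, then $\ell'\psi$ lies in one of $d$ arcs of length $1/(dN)$. By (1), this happens for $O(d+V/(dN))$ values $\ell'\le V/d$. Hence

$$\sum_{\ell\le V,\ \ell\psi\in I}\tau(\ell)\ll\sum_{d\le V^{1/20}}\tau(d)^{40}\Big(d+\frac V{dN}\Big)\ll(\log 2V)^{O(1)}\Big(V^{1/10}+\frac VN\Big).$$

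Now partition $\mathbb T$ into $N$ such arcs, and use

$$\sum_I\sup_I|P|\le N\|P\|_1+\|P'\|_1\ll N\|P\|_1.\qquad∎$$

## 4. Proof of (A)

In the next proposition, $A\lessapprox B$ means $A\ll(\log2X)^{O(1)}B$.

**Proposition 3.** *Let $M,N$ be positive integers, and put $X=MN$ and $Y=X^{\kappa/100}$. Let $b_1,\dots,b_N$ be complex numbers with $\mathbb E_{n\le N}|b_n|^4\le1$. Suppose that one of the following holds:*

* **(I)** *$M\le X^{1/2}Y^2$, and $b_n=e(n\xi)$ for some real $\xi$;*
* **(II)** *$X^{1/5}\le M\le X^{1/2}Y^{-2}$.*

*Then*

$$B:=\mathbb E_{m\le M}\big|\mathbb E_{n\le N}\,b_nf(mn)\big|^2\lessapprox Y^{-1/4}.$$

*Proof.* We may assume that $X$ is large. Note that $1\le Y\le X^{1/1000}$. Set

$$R=\big\lceil Y\max(1,X^{1/5}/M)\big\rceil,\qquad T=MR,\qquad H=\lceil TY^2\rceil,$$

and let $k$ be least with $F_k>TY$. Then $Y\le R\le N$, $T\ge X^{1/5}$, both $F_k$ and $H$ are at most $X$, and

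$$H\asymp Y^3\max(M,X^{1/5}).$$

For $1\le r\le R$, put

$$c_r(n)=b_{n+r}\overline{b_n},\qquad C_r(\beta)=\frac1N\sum_{n\le N-r}c_r(n)e(n\beta).$$

The hypothesis on $b_n$ gives $\sum_n|c_r(n)|^2\le N$.

*Step 1: differencing and smoothing.* By van der Corput's inequality,

$$B\ll\frac1Y+\mathbb E_{r\le R}\,\mathbb E_{m\le M}\Big|\frac1N\sum_{n\le N-r}c_r(n)f(mn+mr)\overline{f(mn)}\Big|.$$

Let $\phi(\ell)=\mathbf 1_{E(k,T)}(\ell)+\omega_{k,H}(\ell\psi)$. Then $0\le\phi\le2$, and $\mathbb E_{\ell\le X}\phi(\ell)\lessapprox1/Y$ by (2) and (5).

If $t\le T$ and $\ell\notin E(k,T)$, the high digits cancel, so $f(\ell+t)\overline{f(\ell)}=G_t(\ell\psi)$. Also, $g$ is constant on cells of level $k$. Hence, for all $\ell$ and all $t\le T$,

$$\big|f(\ell+t)\overline{f(\ell)}-(G_t*K_H)(\ell\psi)\big|\le2\phi(\ell)+2\phi(\ell+t).$$

We use this with $\ell=mn$ and $\ell+t=m(n+r)\le X$. By two applications of Cauchy–Schwarz, the total error is

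$$\ll\big(\mathbb E_{\ell\le X}\,\tau(\ell)\phi(\ell)^2\big)^{1/2}\lessapprox\big(\mathbb E_{\ell\le X}\,\phi(\ell)^4\big)^{1/4}\lessapprox Y^{-1/4}.$$

Thus $B\lessapprox Y^{-1/4}+\mathbb E_r\mathbb E_m|\Sigma(m,r)|$, where

$$\begin{aligned}\Sigma(m,r)&=\frac1N\sum_{n\le N-r}c_r(n)\,(G_{mr}*K_H)(mn\psi)\\&=\sum_{|h|<H}\Big(1-\frac{|h|}H\Big)\widehat{G_{mr}}(h)\,C_r(hm\psi).\end{aligned}$$

The first expression shows that $|\Sigma(m,r)|\le1$.

*Step 2: discarding bad shifts.* Call $(m,r)$ *good* if $\Phi(mr)\le Y^{-8}$. By Cauchy–Schwarz and Lemma 1, the proportion of pairs that are not good is at most

$$Y^8\,\mathbb E_{t\le T}\,\tau(t)\Phi(t)\lessapprox Y^8T^{-\kappa/2}\le Y^{-2}.$$

For a good pair, the term $h=0$ of $\Sigma(m,r)$ has modulus at most $Y^{-8}$. It therefore suffices to prove, for each $r$, that

$$\Delta:=\mathbb E_{m\le M}\,\mathbf 1[(m,r)\text{ is good}]\sum_{0<|h|<H}|\widehat{G_{mr}}(h)|\,|C_r(hm\psi)|\lessapprox Y^{-1/2}.$$

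*Step 3: the large sieve.* Suppose first that $M\ge X^{1/5}$. Then $H\ll MY^3$ and $HM\ll XY^7$. Let $P$ be a trigonometric polynomial of degree at most $N$ with $\|P\|_1\lessapprox1/N$. Grouping terms by $\ell=hm$ and applying Lemma 2 gives

$$\mathbb E_{m\le M}\sum_{0<|h|<H}|P(hm\psi)|\lessapprox\frac HN+\frac{(HM)^{1/10}}M\ll\frac{M^2Y^3}X+\frac1Y.\tag{8}$$

In case (II), take $P=|C_r|^2$. Parseval's identity gives both $\|P\|_1\le1/N$ and $\sum_h|\widehat{G_{mr}}(h)|^2=1$. By Cauchy–Schwarz and (8),

$$\Delta^2\le\mathbb E_{m\le M}\sum_{0<|h|<H}|C_r(hm\psi)|^2\lessapprox Y^{-1}.$$

In case (I), $c_r(n)$ does not depend on $n$. Hence $|C_r(\beta)|\le\min\big(1,(N\|\beta\|)^{-1}\big)$, and we may take $P=C_r$. Using $|\widehat{G_{mr}}(h)|\le Y^{-8}$ and (8), we get

$$\Delta\lessapprox Y^{-8}Y^7=Y^{-1}.$$

It remains to treat case (I) with $M<X^{1/5}$. Here (1) gives $|C_r(hm\psi)|\ll HM/N$ for $0<|h|<H$. Therefore

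$$\Delta\ll H^2M/N\ll X^{-1/5}Y^6\le Y^{-1}.\qquad∎$$

**Passing to primes.** From now on, $\lessapprox$ hides a fixed power of $\log x$, and $x$ is large. Let $\mathfrak m$ be the Möbius function restricted to $[1,x^{1/3}]$. Heath-Brown's identity [HB] states that, on $[1,x]$,

$$\Lambda=3\,\mathfrak m*\log-3\,\mathfrak m*\mathfrak m*1*\log+\mathfrak m*\mathfrak m*\mathfrak m*1*1*\log,$$

where $*$ is Dirichlet convolution. It follows by expanding $\Lambda*(\mathbf 1_{\{1\}}-\mathfrak m*1)^{*3}$, which vanishes on $[1,x]$.

Split each variable into ranges $(N_i/2,N_i]$, with $N_i$ a power of $2$. This expresses $\sum_{n\le x}\Lambda(n)f(n)$ through $O((\log x)^6)$ pieces, each with $X:=\prod N_i\le64x$. A piece with $X\le x^{9/10}$ is trivially $\lessapprox x^{9/10}$.

Consider any other piece, and put $Y=X^{\kappa/100}$. Each variable carrying $\mathfrak m$ has $N_i\le2x^{1/3}<X^{2/5}$. There are two cases.

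* Some $N_i$ exceeds $X^{1/2}Y^{-2}$. This variable carries $1$ or $\log$. Take $N=N_i$ and $M=X/N$. Then $M$ is in range (I).
* No $N_i$ exceeds $X^{1/2}Y^{-2}$. Then some subproduct $M$ of the $N_i$ is in range (II), and we put $N=X/M$. Indeed, take a single $N_i\ge X^{1/5}$ if there is one. Otherwise take the first partial product that reaches $X^{1/5}$, which is at most $X^{2/5}$.

Grouping the variables accordingly, we can write the piece as

$$\sum_{m\le M}a_m\sum_{n\le N}w_m(n)\,b_nf(mn),\qquad |a_m|\lessapprox\tau(m)^5,\quad|b_n|\lessapprox\tau(n)^5.$$

Here $w_m$ is $1$ or $\log$ restricted to a subinterval of $[1,N]$, which incorporates the condition $mn\le x$. In the first case $b_n=1$.

By Fourier inversion and partial summation,

$$w_m(n)=\int\widetilde w_m(\xi)e(n\xi)\,d\xi,\qquad|\widetilde w_m(\xi)|\ll(\log x)\min(N,\|\xi\|^{-1}),$$

uniformly in $m$. Apply Cauchy–Schwarz in $m$ and then Proposition 3, after dividing $b_n$ by a power of $\log x$ in the second case. The piece is

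$$\lessapprox\sup_\xi\sum_{m\le M}|a_m|\Big|\sum_{n\le N}b_ne(n\xi)f(mn)\Big|\lessapprox XY^{-1/8}\ll x^{1-\kappa/800}.$$

Sum the pieces, discard higher prime powers, and remove the weight $\log p$ by partial summation. For some absolute $C\ge1$ we obtain

$$\rho:=\frac1{\pi(x)}\Big|\sum_{p\le x}f(p)\Big|\ll(\log x)^Cx^{-\kappa/800}.$$

Since $\rho\le1$, it follows that $\rho\le\rho^{1/C}\ll(\log x)\,x^{-\kappa/(800C)}$. Together with Chebyshev's upper bound $\pi(x)\ll x/\log x$, this proves (A). ∎

## 5. Proof of (B)

For $2\le a<k$, put

$$Z(y)=\sum_{a\le j<k}(d_j(y)-\mu).$$

**Lemma 4.** *For complex $s$ in a fixed neighbourhood of $0$, with $n=k-a$,*

$$\int\exp(sZ)=\exp\big(\tfrac12\sigma^2s^2n+O(|s|+|s|^3n)\big).$$

*Proof.* Set $d_1=0$. By (3), the $d_j$ form a Markov chain under Lebesgue measure. A one is always followed by a zero. A zero is followed by a zero or a one with probabilities $\gamma^{-1}$ and $\gamma^{-2}$. If the row vector $v$ is the law of $d_{a-1}$, then

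$$\int\exp\Big(s\sum_{a\le j<k}d_j\Big)=v\begin{pmatrix}\gamma^{-1}&\gamma^{-2}\exp(s)\\1&0\end{pmatrix}^{n}\begin{pmatrix}1\\1\end{pmatrix}.$$

The eigenvalues of the matrix are

$$\lambda_\pm(s)=\frac{1\pm\sqrt{1+4\exp(s)}}{2\gamma}.$$

At $s=0$ they are $1$ and $-\gamma^{-2}$, and $(1,1)^{\mathsf T}$ is an eigenvector for $1$. The spectral projections are analytic near $s=0$, so the integral equals

$$(1+O(|s|))\lambda_+^n+O(|s|\,|\lambda_-|^n)=(1+O(|s|))\lambda_+^n.$$

Finally, differentiation gives $\log\lambda_+(s)=\mu s+\frac12\sigma^2s^2+O(|s|^3)$. ∎

Write $\mathbb E_p$ for the average over primes $p\le x$.

**Lemma 5.** *Let $x$ be large, let $1\le D\le\sqrt L$ be an integer, and put $Q=\lceil L^{20D}\rceil$. Let $a$ and $k$ be least with $F_a\ge Q^2$ and $F_k\ge x/Q^2$. Then*

$$\mathbb E_p\,Z(p\psi)^r=\int Z^r+O(1)\qquad(1\le r\le D).$$

*Proof.* Note that $Q=x^{o(1)}$. Put $H=\lfloor x/Q\rfloor$ and $P=Z*K_H$. Then

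$$|Z|\le L,\qquad|P|\le L,\qquad|Z-P|\le2L\,\omega_{k,H}.$$

Choose $u$ uniformly from $\{1,\dots,Q\}$, independently of $p$, and put $W=(p+u)\psi\in\mathbb T$.

*Step 1: shifting and smoothing.* We have $Z(W)=Z(p\psi)$ unless $p\in E(a,Q)$. By (2) and Chebyshev's bound, this exception has probability $O(L/Q)$. By (5),

$$\int\omega\ll\frac LQ,\qquad\mathbb E\,\omega(W)\le\frac1{\pi(x)}\sum_{n\le2x}\omega(n\psi)\ll\frac{L^2}Q.$$

Since $|Z^r-P^r|\le2rL^r\omega$, it follows that

$$\mathbb E_p\,Z(p\psi)^r-\int Z^r=\mathbb E\,P(W)^r-\int P^r+O(rL^{r+2}/Q).\tag{9}$$

*Step 2: the Fourier coefficients of $P$.* The function $d_j$ is the indicator of the disjoint union of the arcs $v\psi+I_{j+2}$ with $F_j\le v<F_{j+1}$. Summing a geometric series gives

$$|\widehat{d_j}(h)|\ll\frac{\min(F_j,\|h\psi\|^{-1})}{F_j+|h|}.$$

For $j<k$, (1) shows that the numerator sums to $O(F_jL)$ over any $F_j$ consecutive values of $h$. Hence $\sum_{|h|<H}|\widehat{d_j}(h)|\ll L^2$, and so $\sum_h|\widehat P(h)|\ll L^3$. This norm is submultiplicative. Therefore, for large $x$,

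$$\sum_h|\widehat{P^r}(h)|\le L^{4r}.\tag{10}$$

*Step 3: the Fourier coefficients of $W$.* Let $0<|h|\le DH$, and put $q=\lfloor1/\|h\psi\|\rfloor$. Then $h\psi$ is within $q^{-2}$ of $\pm1/q$ modulo $1$, and $q\ll Dx/Q$ by (1). Use Vinogradov's estimate for the average over $p$ and a geometric series for the average over $u$. This gives

$$|\mathbb E\,e(hW)|\ll L^5\big(q^{-1/2}+x^{-1/5}+(q/x)^{1/2}\big)\min(1,q/Q)\ll L^6Q^{-1/2}.$$

The polynomial $P^r$ has degree at most $DH$, and its constant term is $\int P^r$. By (10), the right side of (9) is therefore

$$\ll L^{4r+6}Q^{-1/2}+rL^{r+2}/Q\ll1.\qquad∎$$

**Completion of the proof.** If $x$ is bounded, the left side of (B) and its main term are both $1+O(|\theta|)$. If $|\theta|>L^{-1/3}$, then (B) is trivial. So let $x$ be large and $|\theta|\le L^{-1/3}$.

Put $s=4\pi\max(|\theta|,L^{-1/2})$, and let $D$ be the least even integer with $D\ge2s^2L+\log L$. Then

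$$D\ll\theta^2L+\log L\ll L^{1/3},\qquad2^D\ge\sqrt L\,\exp(s^2L).$$

Take $Q$, $a$ and $k$ as in Lemma 5. For real $y$, Taylor's formula gives

$$\Big|\exp(iy)-\sum_{0\le r<D}\frac{(iy)^r}{r!}\Big|\le\frac{y^D}{D!}.$$

Together with Lemma 5, this yields

$$\mathbb E_p\,e(\theta Z(p\psi))-\int e(\theta Z)\ll\sum_{r=1}^D\frac{(2\pi|\theta|)^r}{r!}+\frac{(2\pi\theta)^D}{D!}\int Z^D.$$

The sum is $O(|\theta|)$. Since $(sZ)^D/D!\le\cosh(sZ)$, Lemma 4 bounds the last term by

$$\Big(\frac{2\pi|\theta|}s\Big)^D\int\cosh(sZ)\ll\frac{|\theta|}s\,2^{-D}\exp(s^2L)\ll|\theta|.$$

Now apply Lemma 4 at the point $2\pi i\theta$, noting that $k-a=L+O(\log Q)$. We obtain

$$\mathbb E_p\,e(\theta Z(p\psi))=\exp(-2\pi^2\sigma^2\theta^2L)+O\big(|\theta|+|\theta|^3L+\theta^2\log Q\big).$$

Finally, $Z$ omits only $O(\log Q)$ digit positions of a prime $p\le x$, so

$$z(p)-\mu L=Z(p\psi)+O(\log Q).$$

Replacing $Z(p\psi)$ by $z(p)-\mu L$ thus costs $O(|\theta|\log Q)$. Since $\log Q\ll(\theta^2L+\log L)\log L$, this proves (B). ∎

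## 6. Proof of the Corollary

For part 1, detect the congruence by additive characters modulo $m$, and apply (A) with $\theta=j/m$ for $0<j<m$.

For part 2, we may assume that $x$ is large. Write

$$\frac{\#\{p\le x:z(p)=k\}}{\pi(x)}=\int_{-1/2}^{1/2}\mathbb E_p\,e\big(\theta(z(p)-k)\big)\,d\theta.$$

Put $\theta_0=\sqrt{A\log L/L}$, where $A$ is a large absolute constant. By (A), the range $|\theta|>\theta_0$ contributes $O(1/L)$. In the range $|\theta|\le\theta_0$ we insert (B). Its error term contributes

$$O\big(\theta_0^2(\log L)^2\big)=O\big((\log L)^3/L\big).$$

The integral of the main term extends to $\mathbb R$ at a cost of $O(1/L)$, and

$$\int_{\mathbb R}\exp(-2\pi^2\sigma^2\theta^2L)\,e\big(\theta(\mu L-k)\big)\,d\theta=\frac1{\sqrt{2\pi\sigma^2L}}\exp\Big(-\frac{(k-\mu L)^2}{2\sigma^2L}\Big).$$

This proves part 2.

For part 3, take $x=\gamma^{k/\mu}$ in part 2. The Gaussian factor equals $1$, so the count is positive for all large $k$. ∎
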